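\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\KH}{\operatorname{H}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\indeg}{\operatorname{indeg}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sse}{\subseteq}

\begin{document}

\title[Gorenstein rings and Bass numbers]{Gorenstein rings, parameter
ideals, and the growth of Bass numbers}
\author{Claude}
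\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a positively graded domain over a field, with homogeneous
maximal ideal $m$. We give an explicit integer $\ell$ with the
following property: if $R$ is not Gorenstein, then for every
homogeneous parameter ideal $q\sse m^{\ell}$ the Hilbert function of
$R/q$ is not symmetric and the Bass numbers of $R/q$ grow
exponentially. It follows that the Bass numbers of every
non-Gorenstein graded Cohen-Macaulay domain grow exponentially. This
answers a question of Huneke for these rings. The same holds for
level rings and for Cohen-Macaulay monomial rings.
\end{abstract}

\maketitle

\section{Introduction}

The Gorenstein property of a Noetherian local ring $(R,m,k)$ can be
read from its Bass numbers $\mu^n(R)=\dim_k\Ext^n_R(k,R)$, which
vanish for large $n$ precisely when $R$ is Gorenstein. It can also be
read from a single parameter ideal. Marley, Rogers and Sakurai
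\cite{MRS} proved that if $R$ is not Gorenstein, then every parameter
ideal $q$ in a sufficiently high power of $m$ is reducible; that is,
$\mu^0(R/q)\ge2$. (Shultis and Thompson \cite{ST} study how high the
power must be.) One would like to know how far from Gorenstein the
rings $R/q$ are forced to be, and in particular how large their
remaining Bass numbers are. When $R$ is Cohen-Macaulay these are the
Bass numbers of $R$ up to a shift, and we arrive at a question of
Huneke (see \cite{JL,CSV,SW}): {\it If a Cohen-Macaulay local ring is
not Gorenstein, must its Bass numbers be unbounded? Must they grow
exponentially?}

For graded rings there is a third test. Stanley
\cite[Theorem~4.4]{St} showed that a graded Cohen-Macaulay domain $R$
is Gorenstein if and only if the Hilbert function of $R/q$ is
symmetric, where $q$ is a homogeneous parameter ideal. Our main result
(Theorem~\ref{main}) connects the three tests, and it makes no
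assumption on the depth of $R$. We say that a sequence $(b_n)$
\emph{grows exponentially} if there is a real number $\gamma>1$ with
$b_n\ge\gamma^n$ for \emph{all} large $n$.

\medskip
\noindent{\bf Theorem:} {\it Let $R$ be a positively graded domain
over a field, with homogeneous maximal ideal $m$. There is an integer
$\ell$ such that, for each homogeneous parameter ideal $q\sse m^\ell$,
the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $R$ is Gorenstein;
\item the Hilbert function of $R/q$ is symmetric;
\item the Bass numbers of $R/q$ do not grow exponentially.
\end{enumerate}}
\medskip

One may take $\ell=\max\{1,a_0-a_d,\dots,a_{d-1}-a_d\}$, where
$d=\dim R$ and $a_i$ is the top degree of $\KH^i_m(R)$. An irreducible
homogeneous parameter ideal satisfies both (b) and (c), so in this
setting the theorem strengthens that of \cite{MRS}. It also removes the
Cohen-Macaulay hypothesis from Stanley's theorem. Its main consequence
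is that \emph{Huneke's question has an affirmative answer for all
graded Cohen-Macaulay domains}. More precisely, if such a ring is not
Gorenstein, then
\[
\liminf_{n\to\infty}\mu^n(R)^{1/n}\ \ge\ \theta^{1/s},
\]
where $s$ is the top degree of $R/q$ and $\theta=1.3247\ldots$ is the
real root of $t^3-t-1$. This covers the coordinate rings of all
arithmetically Cohen-Macaulay projective varieties, numerical semigroup
rings, positive normal affine semigroup rings, and rings of invariants
of linearly reductive groups acting linearly on polynomial rings. We
also obtain exponential growth for level rings, for Cohen-Macaulay
monomial rings, and for local rings of finite flat dimension over any
of these. Finally, we prove the analogous statement for the Betti
numbers of semidualizing modules over graded domains of any depth.

Exponential growth of Bass numbers was already known for several
special classes of non-Gorenstein rings. Lescot \cite{Le} treated
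modules over rings with $m^3=0$. Jorgensen and Leuschke \cite{JL}
treated several classes of Cohen-Macaulay rings through the Betti
numbers of the canonical module. Christensen, Striuli and Veliche
\cite{CSV} treated Golod rings, nontrivial fiber products, Teter rings
and rings with $m^3=0$, and Avramov \cite{Av} treated rings of
embedding codepth at most three. Sather-Wagstaff \cite{SW} derived
polynomial lower bounds from chains of semidualizing complexes. Each of
these results assumes that the ring is small in some sense or has a
special homological structure. We know of no earlier result covering a
class as wide as the graded Cohen-Macaulay domains.

Comparing Betti numbers with Hilbert series is a classical technique;
see \cite{Le,ABS}. The additional ingredient here is arithmetic. The
quotient $p(t)$ of the Hilbert series of the dualizing complex by that
of $R$ satisfies $p(t)p(1/t)=1$, and its denominator is an integer
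polynomial with constant term $1$. Such a function is either $\pm t^a$
or has a pole in the punctured unit disc, and a pole forces every high
syzygy to be large. The grading is essential to this argument, and we
do not settle Huneke's question for arbitrary local rings; see
Remark~\ref{limits}.

\section{Main Results}\label{S:Main}

Our general reference is \cite{BH}. A \emph{graded ring} will mean a
Noetherian ring $R=\bigoplus_{i\ge0}R_i$ in which $R_0=k$ is a field.
It need not be generated in degree one. We put $m=\bigoplus_{i>0}R_i$,
$d=\dim R$, and $\mu^n(R)=\dim_k\Ext^n_R(k,R)=\mu^n(R_m)$. A
\emph{homogeneous parameter ideal} is an ideal generated by a
homogeneous system of parameters. For a finitely generated graded
module $M$ we write $H_M(t)=\sum_i(\dim_kM_i)t^i$ for the Hilbert
series and $\indeg M$ for the least degree of a nonzero homogeneous
element, with $\indeg0=\infty$.

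\begin{definition}\label{symdef}
A graded ring $R$ is \emph{symmetric} if $H_R(1/t)=\pm t^aH_R(t)$, as
rational functions, for some integer $a$.
\end{definition}

We record some standard facts.

\begin{remark}\label{rmk1}
Let $q=(x_1,\dots,x_d)$ be a homogeneous parameter ideal and put
$\pi(t)=\prod_i(1-t^{\deg x_i})$.
\begin{enumerate}[(a)]
\item For every finitely generated graded module $M$ we have
$\pi H_M\in\ZZ[t,t^{-1}]$. The series $H_M(t)$ converges absolutely
for $0<|t|<1$.

\item The polynomial $h=\pi H_R\in\ZZ[t]$ satisfies $h(0)=1$ and
$h(1)>0$. We call it the \emph{$h$-polynomial} of $R$ with respect to
$q$. If $s=\deg h$, then $R$ is symmetric if and only if
$t^sh(1/t)=h(t)$. For $d=0$ this says that
$\dim_kR_i=\dim_kR_{s-i}$ for all $i$.

\item If $R$ is Cohen-Macaulay, then $h=H_{R/q}$ and
$\mu^{n+d}(R)=\mu^n(R/q)$ for all $n$.
\end{enumerate}
\end{remark}

\begin{definition}\label{elldef}
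Let $a_i=a_i(R)$ be the largest degree in which $\KH^i_m(R)$ is
nonzero, with $a_i=-\infty$ if this module vanishes. Set
\[
\ell(R)=\max\{1,\ a_0-a_d,\ \dots,\ a_{d-1}-a_d\}.
\]
In particular, $\ell(R)=1$ when $R$ is Cohen-Macaulay.
\end{definition}

For Cohen-Macaulay rings the next proposition is Stanley's theorem,
and the idea of embedding $R$ in its canonical module is his
\cite[Theorem~4.4]{St}. The degree estimate in the first half of the
proof is a weighted variant of Trung's bounds for reduction numbers
\cite{Tr}.

\begin{proposition}\label{stanley}
Let $R$ be a graded domain and let $q$ be generated by a homogeneous
system of parameters $x_1,\dots,x_d$ with $\deg x_i\ge\ell(R)$ for all
$i$. If $R/q$ is symmetric, then $R$ is Gorenstein.
\end{proposition}

\begin{proof}
Put $\ell=\ell(R)$ and $N=\sum_i\deg x_i$. The ring $R$ is module-finite
over the polynomial ring $A=k[x_1,\dots,x_d]$. Let $\mathfrak n$ be the
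homogeneous maximal ideal of $A$, let $P$ be the minimal graded free
resolution of $R$ over $A$, and let
\[
G=\Hom_A(P,A(-N)):\qquad 0\to G^0\to G^1\to\cdots\to G^d\to0 .
\]
The differential of $G$ has image in $\mathfrak nG$. By graded local
duality \cite[Theorem~3.6.19]{BH}, $\KH^j(G)$ is the graded dual of
$\KH^{d-j}_m(R)$, so $\indeg\KH^j(G)=-a_{d-j}$.

Set $e_j=\indeg G^j$. We claim that $e_0=-a_d$. Suppose $G^j\neq0$ and
let $y\in G^j$ be a nonzero element of degree $e_j$. Then
$y\notin\mathfrak nG^j$, so $y$ is not a boundary. If $y$ is a cycle,
then $e_j\ge-a_{d-j}$. Otherwise $y$ maps to a nonzero element of
$\mathfrak nG^{j+1}$, and $e_j\ge e_{j+1}+\ell$. Thus, for every $j$,
\[
e_j\ \ge\ \min\{-a_{d-j},\ e_{j+1}+\ell\}.
\]
Iterating and using the definition of $\ell$, we obtain
\[
e_0\ \ge\ \min_{0\le j\le d}\,(j\ell-a_{d-j})\ =\ -a_d .
\]
The reverse inequality holds because $\KH^0(G)\sse G^0$, and the claim
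follows.

By the claim, the graded $R$-module
$\omega=\KH^0(G)=\Hom_A(R,A(-N))$ contains a nonzero element $\varphi$
of degree $e_0$. Its annihilator in $R$ is zero. Indeed, if
$r\varphi=0$ with $r\ne0$, then $rR$ contains a nonzero element
$a\in A$, as $R$ is a domain integral over $A$. Then
$a\varphi(R)=\varphi(aR)=0$, and so $\varphi=0$. Hence
\[
W:=R\varphi\cong R(-e_0)\qquad\text{and}\qquad W\sse\omega\sse G^0 .
\]

Let $f=H_{R/q}$ and $s=\deg f$. Since $P_0/\mathfrak nP_0\cong R/q$, the
Hilbert series of $G^0/\mathfrak nG^0$ is $t^Nf(1/t)$. In particular
$e_0=N-s$. As $R/q$ is symmetric,
\begin{equation}\label{samegens}
H_{G^0/\mathfrak nG^0}(t)=t^{e_0}\,t^sf(1/t)=t^{e_0}f(t)
=H_{W/\mathfrak nW}(t).
\end{equation}
Suppose $W\ne G^0$, and let $i$ be the least degree with
$W_i\neq G^0_i$. Then $(\mathfrak nW)_i=(\mathfrak nG^0)_i$, so
$\dim_k(W/\mathfrak nW)_i<\dim_k(G^0/\mathfrak nG^0)_i$. This
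contradicts \eqref{samegens}. Therefore $W=\omega=G^0$. It follows that
$R$ is free over $A$, hence Cohen-Macaulay, and that its canonical
module $\omega$ is cyclic. So $R$ is Gorenstein.
\end{proof}

We turn to the growth of resolutions.

\begin{definition}\label{mindef}
By a \emph{minimal resolution} over a graded ring $R$ we mean a complex
$(F,\partial)$ of finitely generated graded free $R$-modules such that
$F_n=0$ for $n\ll0$, $\partial F\sse mF$, and $\KH_n(F)=0$ for $n\gg0$.
We associate to it the rational function
\[
\chi_F(t)=\sum_n(-1)^nH_{\KH_n(F)}(t).
\]
\end{definition}

Recall that $\theta>1$ denotes the real root of $t^3-t-1$. The following
dichotomy is proved in Section~\ref{S:Proof}.

\begin{proposition}\label{dichotomy}
Let $R$ be a graded ring with an $h$-polynomial of degree $s$, and let
$F$ be a minimal resolution over $R$ such that
\[
\chi_F(t)\,\chi_F(1/t)=H_R(t)\,H_R(1/t).
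\]
Then either $\chi_F(t)=\pm t^aH_R(t)$ for some integer $a$, or else
$s\ge1$ and
\[
\liminf_{n\to\infty}(\rank F_n)^{1/n}\ \ge\ \theta^{1/s}.
\]
\end{proposition}

Its first application requires neither a domain nor a Cohen-Macaulay
ring.

\begin{theorem}\label{nonsym}
Let $R$ be a graded ring with an $h$-polynomial of degree $s$. If $R$
is not symmetric, then $\liminf_n\mu^n(R)^{1/n}\ge\theta^{1/s}$. In
particular, the Bass numbers of $R$ grow exponentially.
\end{theorem}

\begin{proof}
Write $R$ as a quotient of a graded polynomial ring $S$ in $v$
variables of positive degrees $w_1,\dots,w_v$, and let $w=\sum_iw_i$.
Then $D=\RHom_S(R,S(-w))[v]$ is a dualizing complex for $R$, normalized
so that $\RHom_R(k,D)\simeq k$. Let $F$ be its minimal graded free
resolution over $R$. Applying the duality $\RHom_R(-,D)$ gives
$\Ext^n_R(D,k)\cong\Ext^n_R(k,R)$, so that $\rank F_n=\mu^n(R)$.

We compute $\chi_F$ from a finite graded free resolution of $R$ over
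$S$. Such a resolution gives $H_R(t)=K(t)/\prod_i(1-t^{w_i})$, where
$K(t)$ is the alternating sum of its graded ranks. Dualizing it gives
\[
\chi_F(t)=(-1)^v\,\frac{t^wK(1/t)}{\prod_i(1-t^{w_i})}=H_R(1/t).
\]
Thus $F$ satisfies the hypothesis of Proposition~\ref{dichotomy}. The
first alternative there would say that $R$ is symmetric, so the second
one holds.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theorem}\label{main}
Let $R$ be a graded domain, let $\ell=\ell(R)$, and let $q\sse m^\ell$
be a homogeneous parameter ideal. The following conditions are
equivalent:
\begin{enumerate}[\rm(a)]
\item $R$ is Gorenstein.
\item $R/q$ is symmetric.
\item The Bass numbers of $R/q$ do not grow exponentially.
\end{enumerate}
If they fail, then $\liminf_n\mu^n(R/q)^{1/n}\ge\theta^{1/s}$, where $s$
is the top degree of $R/q$.
\end{theorem}

\begin{proof}
If $R$ is Gorenstein then so is $R/q$, and $\mu^n(R/q)=0$ for $n>0$.
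Hence (a) implies (c). Theorem~\ref{nonsym}, applied to $R/q$, shows
that (c) implies (b) and gives the last assertion. A nonzero
homogeneous element of $m^\ell$ has degree at least $\ell$, so (b)
implies (a) by Proposition~\ref{stanley}.
\end{proof}

A graded Cohen-Macaulay ring $R$ is called \emph{level} if, for a
homogeneous parameter ideal $q$, the socle of $R/q$ lies in a single
degree.

\begin{corollary}\label{huneke}
Let $R$ be a graded Cohen-Macaulay ring which is not Gorenstein. The
Bass numbers of $R$ grow exponentially in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $R$ is a domain;
\item $R$ is level;
\item $R$ is the quotient of a polynomial ring by a monomial ideal.
\end{enumerate}
In cases {\rm(a)} and {\rm(b)} we have
$\liminf_n\mu^n(R)^{1/n}\ge\theta^{1/s}$, where $s$ is the top degree of
$R/q$ for any homogeneous parameter ideal $q$.
\end{corollary}

\begin{proof}
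In case (a) we have $\ell(R)=1$, and the assertion follows from
Theorem~\ref{main} and Remark~\ref{rmk1}(c). In case (b) the leading
coefficient of $h=H_{R/q}$ is the type of $R$, which is greater than
$1=h(0)$. So $R$ is not symmetric and Theorem~\ref{nonsym} applies.

For (c), recall that $R$ is the quotient of its polarization by a
regular sequence. We may therefore assume that $R=k[\Delta]$ is the
Stanley-Reisner ring of a simplicial complex on the vertices
$1,\dots,v$. Suppose its Bass numbers do not grow exponentially. They
do not depend on the degrees assigned to the variables $X_i$, so by
Theorem~\ref{nonsym} the ring $R$ is symmetric for the grading
$\deg X_i=3^i$.

Write the $\ZZ^v$-graded Hilbert series of $R$ as
$H(X)=K(X)/\prod_i(1-X_i)$. Here $K$ is a combination of squarefree
monomials and $K(0)=1$. For a set $G$ of vertices let
$X^G=\prod_{i\in G}X_i$, and let $X^U$ be the monomial of largest degree
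occurring in $K$. Distinct Laurent monomials with exponents in
$\{-1,0,1\}$ have distinct degrees. Hence the symmetry of $R$ implies
that $K(X^{-1})=\pm(X^U)^{-1}K(X)$. The $\ZZ^v$-graded Hilbert series of
the canonical module of $R$ is $(-1)^dH(X^{-1})$. It therefore equals
$X^WH(X)$, where $W$ is the complement of $U$; the sign is positive
because the coefficients are nonnegative.

Compare the coefficients of $X^G$ for a face $G\in\Delta$. By Hochster's
formula \cite[Theorem~5.3.8]{BH} and local duality, we get
\[
\dim_k\widetilde{\KH}_{d-|G|-1}(\lk G;k)=
\begin{cases}1&\text{if }W\sse G,\\0&\text{otherwise.}\end{cases}
\]
The left side is $1$ when $G$ is a facet, since $\Delta$ is pure. Thus
every facet contains $W$, and $R$ is a polynomial ring over
$k[\lk W]$. By the same formula and Reisner's criterion, the link of
each face in $\lk W$ has the homology of a sphere of its own
dimension. So $R$ is Gorenstein by \cite[Theorem~5.6.1]{BH}, a
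contradiction.
\end{proof}

The conclusion passes to many rings that are not graded.

\begin{corollary}\label{local}
Let $R$ be a ring as in Corollary~\ref{huneke}, or any graded ring that
is not symmetric. If $R_m\to T$ is a homomorphism of Noetherian local
rings which is local and has finite flat dimension, then the Bass
numbers of $T$ grow exponentially.
\end{corollary}

\begin{proof}
Avramov, Foxby and Lescot \cite{AFL} prove that for such a map
$\sum_n\mu^n(T)t^n$ is the product of $\sum_n\mu^n(R)t^n$ and a formal
Laurent series with nonnegative integer coefficients. That series is
nonzero, so there is an integer $i$ with $\mu^{n+i}(T)\ge\mu^n(R)$ for
all $n$.
\end{proof}

A finitely generated module $C$ is \emph{semidualizing} if the natural
map $R\to\Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)=0$ for $i>0$. The
canonical module of a Cohen-Macaulay ring is an example, and its Betti
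numbers are the Bass numbers of the ring up to a shift. Huneke's
question thus extends to semidualizing modules (cf.\ \cite{SW}).

\begin{corollary}\label{semidual}
Let $R$ be a graded domain and let $C$ be a graded semidualizing
$R$-module. Then either $C$ is free or the Betti numbers of $C$ grow
exponentially.
\end{corollary}

\begin{proof}
Avramov, Buchweitz and Sally \cite[Theorem~1]{ABS} show that if $M$ and
$M'$ are finitely generated graded modules with $\Ext^i_R(M,M')=0$ for
$i\gg0$, then
\[
\sum_i(-1)^iH_{\Ext^i_R(M,M')}(t)=\frac{H_M(1/t)\,H_{M'}(t)}{H_R(1/t)}.
\]
Taking $M=M'=C$, we see that Proposition~\ref{dichotomy} applies to the
minimal free resolution of $C$. If the Betti numbers of $C$ do not grow
exponentially, then $H_C=t^aH_R$ for some $a$. The module $C$ is
torsion-free, because $\Ass C=\Ass\Hom_R(C,C)=\Ass R$. So a nonzero
element of $C_a$ defines an injection $R(-a)\to C$, and this is an
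isomorphism as the Hilbert series agree.
\end{proof}

\begin{remark}\label{limits}
\begin{enumerate}[(a)]
\item Proposition~\ref{stanley} needs a lower bound on the degrees of
the parameters. Grade $k[u,y]$ by $\deg u=1$ and $\deg y=5$, and let
$R=k[u^2,u^3,uy,y]$. This domain is spanned by all monomials other than
$u$, so $\KH^1_m(R)\cong k$ and $R$ is not Cohen-Macaulay. For
$q=(u^2,y)$, the ring $R/q$ has basis $1,u^3,uy$. Its Hilbert series is
$1+t^3+t^6$, so it is symmetric.

\item Proposition~\ref{stanley} also fails for rings that are not
domains: $k[x,y]/(x^3,xy,y^2)$ has Hilbert series $1+2t+t^2$ and is not
Gorenstein.

\item Our method gives no information on the Bass numbers of a
symmetric graded ring, unless its symmetry can be shown to force the
Gorenstein property. A graded Cohen-Macaulay counterexample to
Huneke's question would have to be symmetric for every positive
grading, and could not be a domain, a level ring or a monomial ring.
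We do not know whether one exists. For a graded domain that is not
Cohen-Macaulay, Theorem~\ref{main} concerns the rings $R/q$; we obtain
exponential growth for $R$ itself only when $R$ is not symmetric.
\end{enumerate}
\end{remark}

\section{A Proof of Proposition~\ref{dichotomy}}\label{S:Proof}

The proof has two steps. First we find a pole of $\chi_F/H_R$ inside the
unit disc, and then we use the pole to bound each $\rank F_n$ from
below. For the explicit constant we use the following theorem of Smyth
\cite{Sm}: {\it if $g\in\ZZ[t]$ is monic and irreducible, $g(0)\ne0$,
and the set of complex roots of $g$ is not closed under inversion, then
$\prod_\alpha\max\{1,|\alpha|\}\ge\theta$, the product being taken over
the roots of $g$.}

\begin{lemma}\label{pole}
Let $h\in\ZZ[t]$ have degree $s$ and constant term $1$, and let
$f\in\ZZ[t,t^{-1}]$. Assume that $p=f/h$ satisfies $p(t)p(1/t)=1$. Then
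either $p=\pm t^a$ for some integer $a$, or else $s\ge1$ and $p$ has a
pole $z\in\mathbb C$ with $0<|z|\le\theta^{-1/s}$.
\end{lemma}

\begin{proof}
Since $h$ is primitive, Gauss's lemma allows us to write $p=f_1/u$,
where $f_1\in\ZZ[t,t^{-1}]$, the polynomial $u\in\ZZ[t]$ divides $h$,
$u(0)=1$, and $f_1$ and $u$ have no common root in
$\mathbb C\setminus\{0\}$. If $u=1$, then $p$ is a unit of
$\ZZ[t,t^{-1}]$ with inverse $p(1/t)$, and so $p=\pm t^a$.

Suppose that $\deg u\ge1$. The nonzero poles of $p$ are exactly the
roots of $u$. If $z$ is such a pole, then the relation $p(t)p(1/t)=1$
shows that $1/z$ is a zero of $p$. Hence
\begin{equation}\label{noinverse}
u(z)=0\quad\Longrightarrow\quad u(1/z)\ne0 .
\end{equation}
The polynomial $t^{\deg u}u(1/t)$ is monic and has nonzero constant
term. Let $g\in\ZZ[t]$ be a monic irreducible factor of it. The roots of
$g$ are inverses of roots of $u$, so by \eqref{noinverse} they do not
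form a set closed under inversion. As $\deg g\le s$, Smyth's theorem
gives a root $\alpha$ of $g$ with $|\alpha|\ge\theta^{1/s}$. Then
$z=1/\alpha$ is the required pole.
\end{proof}

\begin{remark}
Smyth's theorem is not needed to find a pole with $|z|<1$, which is all
that exponential growth requires. If $|z|=1$ then $1/z=\bar z$, so by
\eqref{noinverse} the real polynomial $u$ has no root on the unit
circle. The product of the absolute values of its roots is the
reciprocal of a positive integer. So some root lies inside the circle.
\end{remark}

\begin{lemma}\label{growth}
Let $F$ be a minimal resolution over a graded ring $R$. If $\chi_F/H_R$
has a pole $z$ with $0<|z|<1$, then
\[
\liminf_{n\to\infty}(\rank F_n)^{1/n}\ \ge\ 1/|z|.
\]
\end{lemma}

\begin{proof}
Choose $n_0$ such that $\KH_n(F)=0$ for $n\ge n_0$. If $n\ge n_0$ and
$y$ is an element of a homogeneous basis of $F_{n+1}$, then $\partial y$
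is nonzero. For otherwise $y$ would be a boundary and would lie in
$mF_{n+1}$. Since $\partial y\in mF_n$, we get
$\indeg F_{n+1}\ge\indeg F_n+1$. Hence there is an integer $c$ such that
\begin{equation}\label{degrees}
\indeg F_n\ge n-c\qquad\text{for all }n\ge n_0 .
\end{equation}

For $n\ge n_0$ let $C_n$ be the cokernel of $F_{n+1}\to F_n$. The
bounded complex
\[
0\to C_n\to F_{n-1}\to F_{n-2}\to\cdots
\]
has the same homology as $F$. The Hilbert series of each $F_i$ is a
Laurent polynomial times $H_R$. Consequently
\begin{equation}\label{euler}
\chi_F(t)=Q_n(t)\,H_R(t)+(-1)^nH_{C_n}(t)
\end{equation}
for some $Q_n\in\ZZ[t,t^{-1}]$.

All the functions in \eqref{euler} are holomorphic on $0<|t|<1$. Let
$r\ge0$ be the order of vanishing of $\chi_F$ at $z$. By hypothesis,
$H_R$ vanishes at $z$ to order greater than $r$. Differentiating
\eqref{euler} $r$ times and evaluating at $z$, we find that
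\begin{equation}\label{constant}
\bigl|H_{C_n}^{(r)}(z)\bigr|=\bigl|\chi_F^{(r)}(z)\bigr|=:\delta>0
\qquad\text{for all }n\ge n_0 .
\end{equation}
The number $\delta$ does not depend on $n$.

Fix $\rho$ with $|z|<\rho<1$. Choose $\varepsilon>0$ so that the closed
disc of radius $\varepsilon$ about $z$ lies in the region $0<|t|\le\rho$.
Let $n\ge\max\{n_0,c\}$. The module $C_n$ is a quotient of $F_n$, and by
\eqref{degrees} the generators of $F_n$ have degree at least
$n-c\ge0$. So for all $t$ in the disc,
\[
|H_{C_n}(t)|\ \le\ H_{F_n}(\rho)\ \le\ (\rank F_n)\,\rho^{\,n-c}H_R(\rho).
\]
Cauchy's estimate and \eqref{constant} now give
\[
\delta\ \le\ r!\,\varepsilon^{-r}\,(\rank F_n)\,\rho^{\,n-c}H_R(\rho).
\]
Thus $\rank F_n\ge b\rho^{-n}$ for all large $n$, where $b>0$ is
independent of $n$. Letting $\rho$ decrease to $|z|$ completes the
proof.
\end{proof}

\medskip
\noindent{\it Proof of Proposition~\ref{dichotomy}:} Let $\pi$ and
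$h=\pi H_R$ be as in Remark~\ref{rmk1}, with $\deg h=s$. Then $h(0)=1$,
and $f=\pi\chi_F$ lies in $\ZZ[t,t^{-1}]$. By hypothesis the function
$p=\chi_F/H_R=f/h$ satisfies $p(t)p(1/t)=1$. If $p=\pm t^a$, the first
alternative holds. Otherwise, by Lemma~\ref{pole}, $s\ge1$ and $p$ has a
pole $z$ with $0<|z|\le\theta^{-1/s}<1$. Lemma~\ref{growth} then gives
the second alternative. \qed

\begin{thebibliography}{MRS}

\bibitem[Av]{Av} Avramov,~L.~L., {\em A cohomological study of local
rings of embedding codepth 3}, J. Pure Appl. Algebra {\bf 216} (2012),
2489--2506.

\bibitem[ABS]{ABS} Avramov,~L.~L., Buchweitz,~R.-O. and Sally,~J.~D.,
{\em Laurent coefficients and Ext of finite graded modules}, Math. Ann.
{\bf 307} (1997), 401--415.

\bibitem[AFL]{AFL} Avramov,~L.~L., Foxby,~H.-B. and Lescot,~J., {\em
Bass series of local ring homomorphisms of finite flat dimension},
Trans. Amer. Math. Soc. {\bf 335} (1993), 497--523.

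\bibitem[BH]{BH} Bruns,~W. and Herzog,~J., {\em Cohen-Macaulay Rings},
revised ed., Cambridge Studies in Advanced Mathematics no. {\bf 39},
Cambridge University Press, Cambridge, 1998.

\bibitem[CSV]{CSV} Christensen,~L.~W., Striuli,~J. and Veliche,~O., {\em
Growth in the minimal injective resolution of a local ring}, J. London
Math. Soc. (2) {\bf 81} (2010), 24--44.

\bibitem[JL]{JL} Jorgensen,~D.~A. and Leuschke,~G.~J., {\em On the
growth of the Betti sequence of the canonical module}, Math. Z.
{\bf 256} (2007), 647--659.

\bibitem[Le]{Le} Lescot,~J., {\em Asymptotic properties of Betti numbers
of modules over certain rings}, J. Pure Appl. Algebra {\bf 38} (1985),
287--298.

\bibitem[MRS]{MRS} Marley,~T., Rogers,~M.~W. and Sakurai,~H., {\em
Gorenstein rings and irreducible parameter ideals}, Proc. Amer. Math.
Soc. {\bf 136} (2008), 49--53.

\bibitem[SW]{SW} Sather-Wagstaff,~S., {\em Bass numbers and
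semidualizing complexes}, in Commutative Algebra and its Applications,
de Gruyter, Berlin, 2009, 349--381.

\bibitem[ST]{ST} Shultis,~K. and Thompson,~P., {\em Reducibility of
parameter ideals in low powers of the maximal ideal},
arXiv:1911.06004.

\bibitem[Sm]{Sm} Smyth,~C.~J., {\em On the product of the conjugates
outside the unit circle of an algebraic integer}, Bull. London Math.
Soc. {\bf 3} (1971), 169--175.

\bibitem[St]{St} Stanley,~R.~P., {\em Hilbert functions of graded
algebras}, Adv. Math. {\bf 28} (1978), 57--83.

\bibitem[Tr]{Tr} Trung,~N.~V., {\em Reduction exponent and degree bound
for the defining equations of graded rings}, Proc. Amer. Math. Soc.
{\bf 101} (1987), 229--236.

\end{thebibliography}
\end{document}
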